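\documentclass[10pt]{article}
\usepackage{amsmath}

\begin{document}

\title{ANALYTIC MASS BOUNDS FOR A REAL SU(2) TRIPLET HIGGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive closed-form mass bounds in the Standard Model with a real SU(2)
triplet, for any neutral mixing angle and any cut-off up to the Planck scale.
They follow from a necessary and sufficient condition for the vacuum to be the
global minimum, and from two solvable systems which enclose the one-loop
Renormalization Group (RG) flow, gauge and top couplings included. For a 1~TeV
cut-off and no neutral mixing, the limit on the triplet mass falls from 550 to
430~GeV, and we show that 410~GeV is attained. In the decoupling regime we find
$m_{h^\pm}\sin\beta<701$~GeV from unitarity and $m_{h^\pm}\sin\beta<207$~GeV
from perturbativity up to the Planck scale, where $\tan^2\beta=\rho-1$.
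\end{abstract}

\section{Introduction}

This paper sharpens and generalizes the mass bounds found in
Refs.~\cite{SV,FSW} for a Higgs sector made of a doublet $\Phi_1$ and a real
triplet $\Phi_2$ without hypercharge. We keep their notation for the potential,
\begin{eqnarray}
V_0&=&\mu_1^2|\Phi_1|^2+\frac{\mu_2^2}{2}|\Phi_2|^2+\lambda_1|\Phi_1|^4
+\frac{\lambda_2}{4}|\Phi_2|^4+\frac{\lambda_3}{2}|\Phi_1|^2|\Phi_2|^2
\nonumber\\
&+&\lambda_4\,\Phi_1^\dagger\sigma^\alpha\Phi_1\,\Phi_{2\alpha}.\nonumber
\end{eqnarray}
The vacuum is $\Phi_1=(0,v/\sqrt2)$, $\Phi_2=(0,0,x)$, with $v=246$~GeV and
$\tau\equiv\tan\beta=2x/v$. We take $0<\beta\le4^\circ$, which covers the range
permitted by precision data \cite{FRW}. In terms of the charged Higgs mass we
define $M=m_{h^\pm}\cos\beta>0$. Then $\lambda_4=M^2\tau/v$, and stationarity
requires
\begin{equation}
\mu_1^2+\lambda_1v^2+\tfrac12\lambda_3x^2=\lambda_4x,\qquad
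\mu_2^2+\lambda_2x^2+\tfrac12\lambda_3v^2=M^2.
\label{stat}
\end{equation}
The mass matrix of the CP-even states is
\begin{equation}
{\cal M}=\begin{pmatrix}
2\lambda_1v^2&\tau(\frac12\lambda_3v^2-M^2)\\[2pt]
\tau(\frac12\lambda_3v^2-M^2)&M^2+\frac12\lambda_2v^2\tau^2
\end{pmatrix}.
\label{mass}
\end{equation}
Its eigenvalues are ordered as $m_H^2\le m_N^2$, and its mixing angle
$\gamma\in(-\frac\pi2,\frac\pi2]$ satisfies
\begin{equation}
{\cal M}_{11}=m_H^2+(m_N^2-m_H^2)\sin^2\gamma,\qquad
{\cal M}_{12}=(m_N^2-m_H^2)\sin\gamma\cos\gamma .
\label{mix}
\end{equation}

In Refs.~\cite{SV,FSW} the one-loop RG equations were solved numerically,
demanding a local minimum and perturbative couplings up to $\Lambda=1$~TeV. For
$\gamma=0$ this limited the triplet masses to about 550~GeV. The numerical
analysis was taken to the Planck scale in Ref.~\cite{Khan}, and unitarity at
finite energy was studied in Ref.~\cite{KS}. Recent work \cite{Anatomy,Aiko}
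imposes boundedness from below and unitarity at tree level. For a heavy triplet,
Ref.~\cite{CCS} obtained the approximate limit $4\sqrt\pi\,v/\tan\beta$ from
$WW$ scattering, together with a sufficient condition for a global minimum.
Later statements about the global minimum disagree with each other. According to
Ref.~\cite{Anatomy} it is guaranteed by positive squared masses. According to
Ref.~\cite{Butterworth} it needs $\mu_2^2<0$, which would keep the triplet below
755~GeV.

We first settle the question of the vacuum and then bound the RG flow
analytically. As in Refs.~\cite{SV,FSW}, we use the tree-level potential with
one-loop running couplings. A point is called \emph{allowed up to $\Lambda$} if
its vacuum is a global minimum of $V_0$ at $\mu=m_Z$ and if, for
$m_Z\le\mu\le\Lambda$,
\begin{equation}
0\le\lambda_{1,2}\le4\pi,\qquad|\lambda_3|\le4\pi,\qquad
\lambda_3\ge-2\sqrt{\lambda_1\lambda_2}.
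\label{allowed}
\end{equation}
We do not assume the additional cut $|\lambda_4|<4\pi v$ of those references. A
limit on the dimensionless ratio $\lambda_4/M=m_{h^\pm}\sin\beta/v$ will be
derived instead. All our numbers come from substitution in the displayed
formulae, with no scan or numerical integration.

\section{The vacuum}

Let
\[
\hat\lambda=\lambda_1-\frac{m_{h^\pm}^2\sin^2\beta}{2v^2}.
\]
For a heavy triplet this is the quartic coupling of the low-energy theory
\cite{CCS}. Evaluating (\ref{mass}) on the vector $(1,\tau)$ gives
\begin{equation}
m_H^2(1+\tau^2)\le
2v^2\left(\hat\lambda+\tfrac12\lambda_3\tau^2+\tfrac14\lambda_2\tau^4\right).
\label{sum}
\end{equation}
We may suppose $\lambda_2\ge0$, since otherwise $V_0$ is unbounded. We also
suppose $\hat\lambda>\lambda_2\tau^4/4$. For $\lambda_{2,3}\le4\pi$ this follows
from (\ref{sum}) whenever $m_H^2>4\pi v^2\tau^2$, and hence for all
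$m_H>61$~GeV. Under these conditions \emph{the vacuum is a global minimum if and
only if}
\begin{equation}
-2\sqrt{\hat\lambda\lambda_2}\;\le\;\lambda_3\;\le\;
2\sqrt{\lambda_1\lambda_2}+\frac{2M^2}{v^2}.
\label{global}
\end{equation}

To prove this, put $\eta=|\Phi_2|$. The cubic term is at least
$-\lambda_4|\Phi_1|^2\eta$, with equality for a suitable orientation of
$\Phi_2$. It suffices to study that orientation, which also takes care of all
charge-breaking directions. Define
\[
a=|\Phi_1|^2-\tfrac12v^2,\qquad b=\eta^2-x^2,\qquad y=\eta-x,\qquad
\kappa=\tfrac12\lambda_3-M^2/v^2 .
\]
Using (\ref{stat}) and $b=y^2+2xy$, the height $U$ of the potential above the
vacuum can be written in three ways:
\begin{eqnarray}
U&=&\lambda_1a^2+\tfrac12\lambda_3ab+\tfrac14\lambda_2b^2
+\tfrac12M^2y^2-\lambda_4ay\nonumber\\
&=&\hat\lambda a^2+\tfrac12\lambda_3ab+\tfrac14\lambda_2b^2
+\tfrac12M^2\left(y-\tau a/v\right)^2\label{U1}\\
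&=&\lambda_1a^2+\kappa\,ab+\tfrac14\lambda_2b^2
+(M^2/v^2)\,|\Phi_1|^2y^2.\label{U2}
\end{eqnarray}
For $ab\ge0$, the left inequality in (\ref{global}) makes (\ref{U1})
non-negative. For $ab\le0$, the right inequality, which reads
$\kappa\le\sqrt{\lambda_1\lambda_2}$, makes (\ref{U2}) non-negative. Thus
(\ref{global}) is sufficient.

If the right inequality fails, set $\Phi_1=0$. Then
$4U=\lambda_1v^4-2\kappa v^2b+\lambda_2b^2$, which is negative for some $b>0$.
If the left inequality fails and $\lambda_2=0$, the potential is unbounded. If
it fails and $\lambda_2>0$, choose
\[
\eta=\frac{2v}{\tau}\sqrt{\hat\lambda/\lambda_2}-x,\qquad a=\frac{vy}{\tau}.
\]
Since $\hat\lambda>\lambda_2\tau^4/4$, both $y$ and $a$ are positive, so this is
a possible field configuration. It has $b=2a(\hat\lambda/\lambda_2)^{1/2}$, and
(\ref{U1}) gives
$U=a^2[2\hat\lambda+\lambda_3(\hat\lambda/\lambda_2)^{1/2}]<0$. Thus
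(\ref{global}) is also necessary.

As $\beta\to0$ at fixed $M$, Eq.~(\ref{global}) reduces to the condition
familiar from $Z_2$-symmetric singlet and triplet models \cite{Z2}. It also
shows that neither of the two conflicting statements quoted above holds in
general. The point $\lambda_{1,2,3}=(0.13,\,0.1,\,2)$, $M=150$~GeV, $\tau=0.02$
has a bounded potential and neutral masses of 125 and 150~GeV, yet
(\ref{global}) requires $\lambda_3<0.98$. On the other hand, the point
$\hat\lambda=0.13$, $\lambda_2=0.1$, $\lambda_3=0$, $M=5$~TeV, $\tau=0.02$ is a
global minimum with $\mu_2^2>0$ and $\lambda_1\simeq0.21$.

\section{The running couplings}

Let a dot denote $d/d\ell$, where $\ell=\log(\mu/m_Z)/8\pi^2$, and let $L$ be
the value of $\ell$ at $\mu=\Lambda$. We cover $L\le1/2$, that is, cut-offs up
to about $1.3\times10^{19}$~GeV. The beta functions of Ref.~\cite{FSW} become
\begin{eqnarray}
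\dot\lambda_1&=&12\lambda_1^2+\tfrac34\lambda_3^2+2\Gamma\lambda_1+K,
\nonumber\\
\dot\lambda_2&=&11\lambda_2^2+\lambda_3^2-12g^2\lambda_2+6g^4,\label{rge}\\
\dot\lambda_3&=&\lambda_3\,(6\lambda_1+5\lambda_2+2\lambda_3+\Gamma-6g^2)+3g^4,
\nonumber\\
dh_t^2/d\ell&=&h_t^2\left(\tfrac92h_t^2-8g_s^2-\tfrac94g^2
-\tfrac{17}{12}g'^2\right),\nonumber
\end{eqnarray}
with
\[
\Gamma=3h_t^2-\tfrac94g^2-\tfrac34g'^2,\qquad
K=\tfrac9{16}g^4+\tfrac38g^2g'^2+\tfrac3{16}g'^4-3h_t^4 .
\]
For a direct comparison we use the same initial values,
$(g_s,g,g',h_t)=(1.22,\,0.65,\,0.35,\,1.01)$. The running $g_s^2$, $g^2$ and
$g'^2$ equal their initial values divided, respectively, by
\[
u_3=1+7g_s^2(0)\ell,\qquad u_2=1+\tfrac{17}6g^2(0)\ell,\qquad
u_1=1-\tfrac{41}6g'^2(0)\ell .
\]
A real triplet gives the coefficient $\frac{19}6-\frac13=\frac{17}6$. The value
$\frac52$ in Refs.~\cite{SV,FSW} is that of a complex triplet.

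We shall need the following inequalities, valid for $0\le\ell\le1/2$:
\begin{equation}
g'\le g,\qquad0.9\le\frac{g_s^2}{g^2}\le3.53,\qquad
0.685\,g_s^2\le h_t^2\le0.485\left(g_s^2+\tfrac32g^2\right).
\label{sm}
\end{equation}
The first two are read off from the $u_i$, and both limits on $h_t^2$ hold
strictly at $\ell=0$. If $h_t^2$ reached its upper limit, the derivative of
$h_t^2-0.485(g_s^2+\frac32g^2)$ there would be at most
\[
0.485\left(1.1825\,g_s^4-7.7025\,g_s^2g^2+5.786\,g^4\right).
\]
This is negative in the stated range of $g_s^2/g^2$, so that limit is never
reached. As long as the lower limit holds, integration of (\ref{rge}) gives
\[
h_t^2/g_s^2\ge0.6853\;u_3^{0.2975}\,u_2^{-27/34}\,u_1^{17/82}.
\]
Because $g^2/g_s^2$ and $g'^2/g_s^2$ increase, the product of powers first rises
and then falls. It starts at 1 and ends at 1.06, so the lower limit is not
reached either. From (\ref{sm}) we also have $h_t^2\le2.5g^2$,
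$h_t^2\le1.3g_s^2$ and $h_t^2\le1.03$.

Our tool is the M\"uller--Kamke comparison theorem \cite{Walter}. Let $f$ be
locally Lipschitz, with each $f_i(z)$ non-decreasing in $z_j$ for $j\ne i$. A
locally Lipschitz function with $\dot z\ge f(z)$ almost everywhere then stays
above, component by component, any solution of $\dot z=f(z)$ that starts at or
below it. The same holds with the inequalities reversed. We apply this once in
each direction.

\subsection*{A necessary condition for perturbativity}

Consider an allowed point with $\lambda_3(0)\ge0$. By (\ref{rge}), $\lambda_3$
remains non-negative. Define
\[
A=3\lambda_1,\quad B=\tfrac52\lambda_2,\quad P=A+B-h_t^2,\quad
D=\Gamma+6g^2,\quad\omega=\Gamma-6g^2+2h_t^2 .
\]
Substitution in (\ref{rge}) gives, exactly,
\begin{eqnarray}
\dot\lambda_3&=&2\lambda_3(P+\lambda_3)+\omega\lambda_3+3g^4,\qquad
\dot P~=~P^2+\tfrac{19}4\lambda_3^2+\omega P+R,\nonumber\\
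R&=&3A^2-2AB+\tfrac{17}5B^2+D(A-B)\nonumber\\
&+&3K+15g^4+h_t^2\left(8g_s^2-\tfrac12h_t^2-6g^2+\tfrac23g'^2\right).\nonumber
\end{eqnarray}
The minimum over $B$ of the first line of $R$ is
$\frac{46}{17}A^2+\frac{12}{17}AD-\frac5{68}D^2$. Since $A\ge0$ and
$0<D\le3h_t^2+\frac{15}4g^2$, we find
\begin{eqnarray}
R&\ge&8h_t^2g_s^2-10.162\,h_t^4-7.655\,h_t^2g^2+15.65\,g^4\nonumber\\
&\ge&6.33\,h_t^4-19.66\,h_t^2g^2+15.65\,g^4~>~0 .\nonumber
\end{eqnarray}
The second step eliminates $g_s^2$ through the last inequality of (\ref{sm}),
and the resulting quadratic form has negative discriminant.

The terms linear in $\omega$ are removed by setting
\[
Z=\exp\int_0^\ell\omega\,d\ell',\qquad T=\int_0^\ell Z\,d\ell',\qquad
p=P/Z,\qquad c=\lambda_3/Z,
\]
which leaves
\begin{equation}
\frac{dp}{dT}\ge p^2+\tfrac{19}4c^2,\qquad\frac{dc}{dT}\ge2c\,(p+c).
\label{low}
\end{equation}
The comparison theorem applies because $c\ge0$. With equality signs the system
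separates: for $k_\pm=1\pm\sqrt{23}/2$, the combinations $f_\pm=p+k_\pm c$ obey
$df_\pm/dT=f_\pm^2$. Start this solution at $c_0=\lambda_3(0)$ and at any
$P_0\le P(0)$. It is bounded below, and it lies under the true solution, so it
has no pole for $\ell\le L$. With $E=1-TP_0$ we therefore have $E>k_+Tc_0$ and
\[
\lambda_3(\ell)\ge\frac{Zc_0}{[1-Tf_+(0)][1-Tf_-(0)]}
=\frac{Zc_0}{E^2-2TEc_0-\frac{19}4T^2c_0^2}.
\]
Imposing $\lambda_3(L)\le4\pi$ and solving for $c_0$, we obtain
\begin{equation}
\lambda_3(0)\le C\equiv
\frac{E^2}{TE+\zeta+\sqrt{(TE+\zeta)^2+\frac{19}4T^2E^2}},\qquad
\zeta=\frac Z{8\pi},
\label{C}
\end{equation}
with $Z$ and $T$ taken at $\ell=L$. For a different cut
$\lambda_3\le\lambda_{\max}$ one has $\zeta=Z/(2\lambda_{\max})$.

In the comparison solution $p+c$ never decreases, so $c$ is non-decreasing in
$T$ when $c_0\ge-P_0$. We may therefore insert lower bounds for $Z$ and $T$ in
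(\ref{C}), provided that the resulting $C$ exceeds $-P_0$. This will always be
the case below. From (\ref{sm}),
\begin{equation}
Z\ge u_3^{137/280}\,u_2^{-99/34}\,u_1^{9/82}.
\label{Z}
\end{equation}
The right side again rises and then falls. At $\ell=0.1,\,0.2,\dots,0.5$ it
exceeds $1$, $0.91$, $0.79$, $0.68$ and $0.58$. Hence $T\ge L$ for $L\le0.1$,
and for larger $L$ these values give a lower Riemann sum for $T$.

\subsection*{A sufficient condition for perturbativity}

Now assume only that $\lambda_2(0)\ge0$. This persists, since
$\dot\lambda_2>0$. The non-negative quantities
$q=\max(6\lambda_1,5\lambda_2)$ and $n=(\lambda_3^2+6g^4)^{1/2}$ satisfy
\begin{equation}
\dot q\le\tfrac{11}5q^2+5n^2,\qquad\dot n\le2n\,(q+n).
\label{up}
\end{equation}
For the second inequality, $\Gamma\le6g^2$ and $\dot g<0$ give
\[
n\dot n\le2q\lambda_3^2+|\lambda_3|(2\lambda_3^2+3g^4)\le2n^2(q+n).
\]
The first is immediate from (\ref{rge}) when $q=5\lambda_2$. When
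$q=6\lambda_1$ we have $\dot q=2q^2+\frac92\lambda_3^2+2\Gamma q+6K$, so it is
enough to show that
\[
2\Gamma q-\tfrac15q^2+6K\le30g^4 .
\]
If $\Gamma\le0$ this holds because $6K\le6.75g^4$. If $\Gamma\ge0$ the left side
is at most $5\Gamma^2+6K$. This is convex in $h_t^2$, so besides $\Gamma=0$ we
need only check $h_t^2=2.5g^2$. There it equals
$\frac{459}{16}g^4-\frac{297}8g^2g'^2+\frac{63}{16}g'^4<30g^4$.

The system (\ref{up}) with equality signs is also solvable. For initial values
with $q_0<5n_0$, put $w_0=5n_0/(5n_0-q_0)$. Differentiation confirms that the
solution is
\[
\bar n=n_0\left(\frac{w_0}w\right)^{10}e^{12(w-w_0)},\qquad
\bar q=5\bar n\left(1-\frac1w\right),\qquad\dot w=\bar n .
\]
The integral $\ell=\int dw/\bar n$ is elementary, and involves
\[
J(w)=\sum_{j=0}^{10}\frac{10!}{(10-j)!\;12^{j+1}\,w^j}.
\]
By comparison, $|\lambda_3|\le\bar n$ and $q<5\bar n$. Also $\dot\lambda_1$ is
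bounded below, so $\lambda_1$ cannot run to $-\infty$. We conclude that
$\lambda_1$, $\lambda_2$ and $|\lambda_3|$ do not exceed $4\pi$ below $\Lambda$
if, for some $w_1\ge w_0$,
\begin{equation}
\bar n(w_1)\le4\pi\qquad\mbox{and}\qquad
L\le\frac{J(w_0)}{n_0}-\frac{J(w_1)}{\bar n(w_1)}.
\label{suff}
\end{equation}

The two systems lie close together. Without gauge and top couplings, and
starting from $\lambda_1=\lambda_2=0$, they place the Landau pole between
$\ell\lambda_3(0)=J(1)\simeq0.276$ and $\ell\lambda_3(0)=1/k_+\simeq0.294$.

\section{Bounds in the non-decoupling regime}

If the 125~GeV boson is the heavier neutral state, then
$M^2\le{\cal M}_{22}\le m_N^2$ already gives $M\le125$~GeV. We therefore take
$m_H=125$~GeV. By (\ref{mix}), $2\lambda_1v^2\ge m_H^2$, so we may use
$P_0=-0.633$ in (\ref{C}).

For $\gamma\ge0$ we have ${\cal M}_{12}\ge0$, which means
$M^2\le\lambda_3v^2/2$. For $-\beta<\gamma<0$ put $r=\tan\gamma/\tan\beta$. The
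relation ${\cal M}_{12}=({\cal M}_{22}-m_H^2)\tan\gamma$ then gives
\[
(1+r)M^2=\tfrac12\lambda_3v^2+r\left(m_H^2-\tfrac12\lambda_2v^2\tau^2\right)
\le\tfrac12\lambda_3v^2 .
\]
With $M_\Lambda=v\sqrt{C/2}$, every allowed point thus obeys
\begin{equation}
m_{h^\pm}\cos\beta\le
\begin{cases}
M_\Lambda,&\gamma\ge0,\\
M_\Lambda\,(1+\tan\gamma/\tan\beta)^{-1/2},&-\beta<\gamma<0 .
\end{cases}
\label{main}
\end{equation}
Values of $M_\Lambda$ are listed in Table~\ref{tab}. The neutral mass $m_N$ is
then limited through the trace of (\ref{mass}).

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccccc}
$\Lambda$ (GeV)&$10^3$&$10^4$&$10^5$&$7\times10^8$&$5\times10^{15}$
&$1.3\times10^{19}$\\\hline
$L\ge$&0.03033&0.0594&0.0886&0.2&0.4&0.5\\
$T\ge$&0.03033&0.0594&0.0886&0.191&0.338&0.396\\
$Z\ge$&1.028&1.030&1.018&0.91&0.68&0.58\\\hline
$M_\Lambda$ (GeV)&430&347&299&221&177&167
\end{tabular}
\caption{Upper limits from Eqs.~(\ref{C}) and (\ref{Z}) for $m_H=125$~GeV.
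$T$ and $Z$ refer to the listed value of $L$.}
\label{tab}
\end{center}
\end{table}

The improvement over 550~GeV does not rely on the measured Higgs mass. For
arbitrary $m_H$ we can take $P_0=-h_t^2(0)$, and the first entry becomes
434~GeV. The heavier points kept at $\gamma=0$ in Refs.~\cite{SV,FSW}, where
only a local minimum was required, therefore cannot have a potential that stays
bounded from below up to 1~TeV. With the stricter cut
$\lambda_{\max}=2\sqrt\pi$, the tree-level limit of 330~GeV at $\gamma=0$
\cite{Butterworth} becomes 294~GeV for $\Lambda=1$~TeV.

To see how much room is left, take $\gamma=0$, $\lambda_1(0)=m_H^2/2v^2$,
$\lambda_2(0)=0$ and $\lambda_3(0)=2M^2/v^2$. This satisfies (\ref{global}).
Condition (\ref{suff}) is met as follows:
\begin{center}
\begin{tabular}{cc|ccccc}
$\Lambda$&$M$ (GeV)&$n_0$&$w_0$&$w_1$&$\bar n(w_1)$&limit on $L$\\\hline
1 TeV&410&5.651&1.0282&1.27&12.45&0.0307\\
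10 TeV&315&3.439&1.0472&1.39&12.39&0.0600
\end{tabular}
\end{center}
In both cases $\lambda_3(0)>3.2$. Since $\Gamma-6g^2>-3.7$, $\lambda_3$ grows as
long as $\lambda_1\ge0$. At a first zero of $\lambda_1$ we would then have
$\dot\lambda_1\ge\frac34\lambda_3^2-3h_t^4>0$, which is impossible. Hence all of
(\ref{allowed}) holds and both points are allowed. The largest allowed $M$ for
$\gamma\ge0$ lies between 410 and 430~GeV at $\Lambda=1$~TeV, and between 315
and 347~GeV at $\Lambda=10$~TeV.

For $\gamma>0$ the vacuum can give a much stronger limit. By (\ref{mass}) and
(\ref{mix}), the right inequality of (\ref{global}) reads
\begin{equation}
(m_N^2-m_H^2)^2\sin^2\gamma\cos^2\gamma\le\tfrac12\lambda_2v^2\tau^2
\left[m_H^2+(m_N^2-m_H^2)\sin^2\gamma\right].
\label{gam}
\end{equation}
To bound $\lambda_2$, note that $F=\lambda_2-\frac6{11}g^2$ obeys
$\dot F\ge11F^2$ and $F(L)\le4\pi$. Therefore
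\[
\lambda_2(0)\le\tfrac6{11}g^2(0)+\frac1{11L+1/(4\pi)},
\]
which is below 2.66 at $\Lambda=1$~TeV. For the case $\beta=0.04$, $\gamma=0.1$
considered in Ref.~\cite{FSW}, Eq.~(\ref{gam}) now gives $M\le m_N<174$~GeV. The
estimate in Eq.~(72) of that reference allows 346~GeV.

\section{Bounds in the decoupling limit}

The limit (\ref{main}) disappears as $\gamma\to-\beta$, where the triplet
decouples. However, (\ref{sum}) implies for every $\gamma$ that
\begin{equation}
m_H^2+m_{h^\pm}^2\sin^2\beta\le
2v^2\left(\lambda_1+\tfrac12\lambda_3\tau^2+\tfrac14\lambda_2\tau^4\right).
\label{dec}
\end{equation}
Up to small corrections, the left side thus plays the role that $m_H^2$ has in
the Standard Model. That a perturbative $\lambda_1$ restricts the product of the
triplet mass and expectation value was observed parametrically in
Ref.~\cite{CCS}. Equation~(\ref{dec}) lets us find the constant.

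We begin with unitarity, without any running. The tree-level condition
$|a_0|\le1/2$ at high energy requires the eigenvalues of
\[
\begin{pmatrix}6\lambda_1&\sqrt3\lambda_3\\\sqrt3\lambda_3&5\lambda_2
\end{pmatrix}
\]
not to exceed $8\pi$ (see Refs.~\cite{Anatomy,Aiko}, converted to our
normalization). On the vector $(1,\sqrt3\tau^2/2)$ this gives
$6\lambda_1+3\lambda_3\tau^2+\frac{15}4\lambda_2\tau^4\le8\pi(1+\frac34\tau^4)$.
Since $\lambda_2\ge0$,
\begin{equation}
m_H^2+m_{h^\pm}^2\sin^2\beta\le\frac{8\pi}3v^2\left(1+\tfrac34\tau^4\right).
\label{uni}
\end{equation}
For $m_H=125$~GeV this is $m_{h^\pm}\sin\beta<701$~GeV. The limit of
Ref.~\cite{CCS}, which applies the same criterion to $WW$ scattering below the
triplet mass, corresponds to 1740~GeV. Our constant is the best that the
high-energy conditions allow as $\beta\to0$. Indeed, $\lambda_1=4\pi/3$,
$\lambda_2=\lambda_3=0$ satisfies them as well as (\ref{global}), and the
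characteristic equation of (\ref{mass}) then gives
\[
m_{h^\pm}^2\sin^2\beta=\left(\tfrac{8\pi}3v^2-m_H^2\right)
\left(1-m_H^2/M^2\right).
\]

We now include the running. By (\ref{rge}),
$\dot\lambda_1\ge12\lambda_1^2+2\Gamma\lambda_1+K$, whatever the sign of
$\lambda_3$. The right side has the Standard Model form, so the usual triviality
argument \cite{CMPP} applies to $\lambda_1$. To make it explicit, let
$G=\lambda_1-\frac3{10}h_t^2$. Using $g'\le g$,
\begin{eqnarray}
\dot G&\ge&12G^2+\left(13.2\,h_t^2-4.5\,g^2-1.5\,g'^2\right)G\nonumber\\
&+&2.4\,h_t^2g_s^2-1.47\,h_t^4-0.7\,h_t^2g^2+\tfrac9{16}g^4 .\nonumber
\end{eqnarray}
The coefficient of $G$ is positive by (\ref{sm}). Since $h_t^2\le1.3g_s^2$, the
second line exceeds $0.37h_t^4-0.7h_t^2g^2+\frac9{16}g^4>0$. Hence
$\dot G\ge12G^2$ wherever $G\ge0$. Integrating with $G(L)\le4\pi$ and inserting
the result in (\ref{dec}), we find that every allowed point obeys
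\begin{equation}
m_H^2+m_{h^\pm}^2\sin^2\beta\le
2v^2\left[\tfrac3{10}h_t^2(0)+\frac1{12L+1/(4\pi)}
+2\pi\tau^2+\pi\tau^4\right].
\label{triv}
\end{equation}
For $m_H=125$~GeV and $\beta\le0.04$ this gives $m_{h^\pm}\sin\beta<359$, 268
and 207~GeV at $\Lambda=10^5$, $7\times10^8$ and $1.3\times10^{19}$~GeV,
respectively.

For a very heavy triplet it is preferable to impose the tree-level relations at
a scale $\mu_0$ near $m_{h^\pm}$. The derivation of (\ref{triv}) is unchanged,
with $h_t$ and $m_H^2$ taken at $\mu_0$ and $L=\log(\Lambda/\mu_0)/8\pi^2$.
Using only $m_H^2\ge0$ and $h_t^2\le1.03$, the Planck-scale limit becomes
$m_{h^\pm}\sin\beta<251$~GeV for every $\mu_0$ between $m_Z$ and 100~TeV.

\section{Conclusions}

The electroweak vacuum of the real triplet model is the global minimum exactly
when (\ref{global}) holds, given perturbative couplings and $m_H>61$~GeV. Its
one-loop flow is enclosed by the two solvable systems (\ref{low}) and
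(\ref{up}). These results lead to the explicit limits (\ref{main}), (\ref{gam})
and (\ref{triv}), which together cover every neutral mixing angle and every
cut-off up to the Planck scale. At 1~TeV the non-decoupling limit is 430~GeV,
within 5\% of the best possible value. In the decoupling regime, unitarity
improves the limit of Ref.~\cite{CCS} by a factor of about 2.5, and the stronger
assumption of perturbativity up to the Planck scale improves it by a factor of 7
to 8.

We have not shown that the RG limits are close to optimal for cut-offs above
10~TeV. Two-loop running and finite threshold corrections lie outside the
approximation used here, and may shift the numbers when the couplings approach
$4\pi$. If a metastable vacuum is accepted, the limit (\ref{gam}) is lost, but
the other mass limits remain, since they do not use the global character of the
minimum.

\end{document}
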